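# A stability theorem for the Kahn–Saks inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Pak and Panova found the equality cases of the Kahn–Saks inequality for two elements in the same chain of a poset of width two. Van Handel, Yan and Zeng later found them for all posets. We prove a quantitative theorem for all posets. Up to a factor polynomial in the size of the poset, the relative defect in the inequality equals the smallest of three explicit probabilities, one for each mechanism of equality. The proof does not use the classification of the extremals of the Alexandrov–Fenchel inequality.

## 1. Introduction

Let $P$ be a poset with $n$ elements, and let $x,y\in P$ be distinct. We write linear extensions as words, and $\parallel$ denotes incomparability. The *gap* of a linear extension is the position of $y$ minus the position of $x$. Let $F(k)$ be the number of linear extensions with gap $k$.

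Throughout, $k\ge2$ and $F(k)>0$. The Kahn–Saks inequality [KS] says that
$$\delta:=1-\frac{F(k-1)F(k+1)}{F(k)^2}\ \ge\ 0 .$$
When $y$ is the greatest element of $P$, this is Stanley's inequality [Sta].

### Previous results

Call an element *free* in a linear extension if it has a neighbour on each side and is incomparable with both.

* Chan, Pak and Panova [CPP1, Theorem 1.7] treat posets partitioned into two chains, with $x$ and $y$ in the same chain. They show that $\delta=0$ if and only if one of $x,y$ is free in every extension of gap $k$. They deduce the equality conditions for a $q$-analogue.
* Van Handel, Yan and Zeng [HYZ, Theorems 1.3, 1.5, 1.6] characterize $\delta=0$ for all posets. Either $F(k-1)=F(k)=F(k+1)$, for the reason just given, or $F(k+1)=2F(k)=4F(k-1)$. Their proof rests on the classification of the Alexandrov–Fenchel extremals for polytopes by Shenfeld and van Handel [SvH2].
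* More is known for Stanley's inequality. Its equality cases were found in [SvH2] and reproved in [CP1]. Virtanen [Vir, Theorem 1.2] recently proved quantitative refinements, which yield Theorem 1 below in that special case, with a factor linear in $n$.

For the Kahn–Saks inequality itself, these results concern exact equality. To my knowledge no stability theorem was known, even for width two. For the general Alexandrov–Fenchel inequality, there are complexity-theoretic obstructions to stability estimates [CP2].

### The new result

For a nonempty word $w$ in the elements of $P$, define $\operatorname{top}(w)$ greedily. Start with the first letter and scan $w$ from left to right, replacing the current letter whenever a greater element of $P$ appears. Then $\operatorname{top}(w)$ is the final current letter.

The *kind* of $w$ is one of $xy,\ x1,\ 0y,\ 01$:

* the first symbol is $x$ if the first letter of $w$ is $\succ x$, and $0$ otherwise;
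* the second symbol is $y$ if $\operatorname{top}(w)\prec y$, and $1$ otherwise.

A linear extension of gap $k$ is *crossed* if it has the form
$$\cdots\,u\;x\;w\;y\;u'\,\cdots$$
with letters $u\parallel x$ and $u'\parallel y$, and each of the words $w$ and $uw$ has kind $x1$ or $0y$. The model is a pair of long disjoint chains, with $x$ at the bottom of one and $y$ at the top of the other.

For a uniformly random linear extension of gap $k$, put
$$\varepsilon_x=\Pr[x\text{ is not free}],\qquad \varepsilon_y=\Pr[y\text{ is not free}],\qquad \varepsilon_\times=\Pr[\text{not crossed}],$$
and let $\varepsilon=\min(\varepsilon_x,\varepsilon_y,\varepsilon_\times)$.

**Theorem 1.** *There is an absolute constant $\kappa$ such that, for every finite poset $P$, all distinct $x,y\in P$ and every $k\ge 2$ with $F(k)>0$,*
$$n^{-\kappa}\,\varepsilon\ \le\ \delta\ \le\ 2\varepsilon .$$

**Corollary 2.**

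1. *If $\eta:=n^{\kappa}\delta<1$, then for some $\lambda\in\{1,2\}$,*
$$\lambda(1-\eta)\le \frac{F(k+1)}{F(k)}\le\frac{F(k)}{F(k-1)}\le\frac{\lambda}{1-\eta}.$$
2. *If $P$ is partitioned into two chains, one of which contains $x$ and $y$, then Theorem 1 holds with $\varepsilon=\min(\varepsilon_x,\varepsilon_y)$.*

At $\delta=0$, part 1 is the dichotomy [HYZ, Theorem 1.3]. At $\delta=0$, part 2 gives the implication (a)$\Rightarrow$(e), which is the substance of [CPP1, Theorem 1.7].

**Examples.** A polynomial loss is unavoidable. For an antichain, $\delta=(n-k)^{-2}$ and $\varepsilon=(n-k)^{-1}$, so $\kappa\ge1$. We do not determine the best $\kappa$.

The defect can also be positive and exponentially small. Take chains $x\prec a_1\prec\dots\prec a_k$ and $b_1\prec\dots\prec b_k\prec y$, and add the relation $x\prec b_k$. Then $F(t)=2^{t-1}-1$ for $1\le t\le k+1$, so $\delta=2^{k-2}/F(k)^2$. Exactly one extension of gap $k$ is not crossed, so $\varepsilon_\times=1/F(k)\sim2\delta$.

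### Method

We split the defect according to the position of $x$, which gives a family of $3\times3$ quadratic forms. The key step is that a vector which is almost null for such a form remains almost null after conditioning on a prefix of the linear extension (§§3–4). This comes from perturbing Stanley's polytopes by a submodular function. After conditioning on both a prefix and a suffix, we apply a Poincaré inequality along the greedy chain (§5). These estimates force the almost null vector to lie near one of three integer vectors, corresponding to $\varepsilon_x$, $\varepsilon_y$ and $\varepsilon_\times$ (§§6–7).

## 2. Preliminaries and the upper bound

### Quoted results

Write $e(R)$ for the number of linear extensions of a poset $R$. A quadratic form is *hyperbolic* if it has at most one positive eigenvalue. We use the following results.

* **Alexandrov–Fenchel** (see [BH, Theorem 4.1]). For compact convex sets in $\mathbb R^d$, the matrix of mixed volumes $\big(V(K_a,K_b,M_1,\dots,M_{d-2})\big)_{a,b}$ is hyperbolic.
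* **Lovász** [Lov]. If $\varphi$ is an increasing submodular set function with $\varphi(\varnothing)=0$, then $\hat\varphi(g)=\int_0^\infty\varphi(\{g>\lambda\})\,d\lambda$ is convex and increasing on nonnegative vectors $g$.
* **Fishburn** [Fis], in a special case. If $z\ne z'$ are minimal in a poset $R$ with $r$ elements, then
$$e(R)\,e(R-z-z')\ge\tfrac r{r-1}\,e(R-z)\,e(R-z').$$
* **Daykin–Daykin** [DD] (see also [CPP2, Theorem 4.1]). If $x\prec y$ in $R$, then some linear extension puts $x,y$ in positions $i,i'$ if and only if
$$|R_{\preceq x}|\le i\le |R|-|R_{\succ x}|,\qquad |R_{\preceq y}|\le i'\le |R|-|R_{\succ y}|,\qquad i'-i>|\{z:x\prec z\prec y\}|. \tag{DD}$$

### Conventions

Adding the relation $x\prec y$ changes neither $F(t)$ for $t\geq1$ nor the three probabilities. The same holds for adding a two-element chain below all of $P$ and another above all of $P$. In proving Theorem 1 we assume that this has been done.

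We write $a\lesssim b$ if $a\le n^{c}b$ for an absolute constant $c$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Only a bounded number of such estimates are ever composed. *Duality* means reversing the order and exchanging $x$ with $y$.

To *raise* $z$ in a linear extension, take the first later letter that is not $\succ z$ and move it to just before $z$. The result is a linear extension, and the move is possible unless $z$ is in its last possible position. *Lowering* is the dual move. Such moves are used in [CPP1, §8]. A map that relocates a bounded number of letters has fibres of size $\lesssim1$.

### A counting identity

Among the extensions of gap $t$, let $D(t)$ count those in which the left neighbour of $x$ is $\prec x$. Let $D^*(t)$ count those in which the right neighbour of $y$ is $\succ y$. For $t\ge2$, let $W_{xy}(t),\dots,W_{01}(t)$ count extensions of gap $t$ by the kind of the *middle word*, the word between $x$ and $y$.

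*Promotion* of a word visits the positions $(1,2),(2,3),\dots$ in turn and swaps the two letters whenever they are incomparable. It permutes the linear extensions of the underlying set, and it puts $\operatorname{top}(w)$ last. Hence $W_{x1}+W_{01}$ also counts the extensions in which the left neighbour of $y$ is incomparable with $y$.

Swapping $x$ or $y$ with its inner neighbour therefore gives
$$(W_{0y}+W_{01})(t+1)=F(t)-D(t),\qquad (W_{x1}+W_{01})(t+1)=F(t)-D^*(t).$$
Consequently, for $t\ge1$,
$$F(t+1)-2F(t)=W_{xy}(t+1)-W_{01}(t+1)-D(t)-D^*(t). \tag{1}$$

### Proof that $\delta\le2\varepsilon$

We show that for some $\lambda\in\{1,2\}$,
$$F(k+1)\ge\lambda(1-\varepsilon)F(k),\qquad F(k-1)\ge\lambda^{-1}(1-\varepsilon)F(k). \tag{2}$$
Multiplying these gives $1-\delta\ge(1-\varepsilon)^2$, so $\delta\le2\varepsilon$.

If $\varepsilon$ equals $\varepsilon_x$ or $\varepsilon_y$, swapping the free element with either neighbour proves (2) with $\lambda=1$.

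Suppose $\varepsilon=\varepsilon_\times$. In an extension counted by $W_{01}(k+1)$, swap $x$ with its right neighbour. The result is not crossed, and it is not counted by $D(k)$. Thus $W_{01}(k+1)+D(k)\le\varepsilon F(k)$. Each of $D^*(k)$ and $W_{xy}(k)$ is also at most $\varepsilon F(k)$. Identity (1) at $t=k$ and $t=k-1$ now gives (2) with $\lambda=2$. ∎

### Proof of Corollary 2 from Theorem 1

Part 1 follows from (2), since $\varepsilon\le\eta$ and $\delta\ge0$.

For part 2, let the chains be $\mathcal C_1\ni x,y$ and $\mathcal C_2$. It suffices to show that $x$ is free in every crossed extension. Suppose instead that the first letter $w_1$ of $w$ is $\succ x$. Then $\operatorname{top}(w)\not\prec y$ and $\operatorname{top}(uw)\prec y$. So the greedy scans of $w$ and $uw$, run together, never have the same current letter.

In particular $u\parallel w_1$. Since $u\in\mathcal C_2$, we have $w_1\in\mathcal C_1$. Each later letter replaces the current letter from its own chain, and so cannot replace the other one. Hence $\operatorname{top}(w)\in\mathcal C_1$, which gives $\operatorname{top}(w)\prec y$, a contradiction. ∎

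The rest of the paper proves the lower bound. If $F(k-1)=0$ then $\delta=1$, so we assume $F(k-1)>0$. Then at most $k-2$ elements $z$ satisfy $x\prec z\prec y$.

## 3. Local forms and a geometric inequality

A *configuration* $(R,p,q)$ consists of an induced subposet $R\subseteq P$ containing $x$ and $y$, and integers $p,q\ge0$ with $|R|=p+q+k+2$. Put $R^\circ=R\setminus\{x,y\}$.

The *shape* of a linear extension of $R$ is the triple counting the letters before $x$, between $x$ and $y$, and after $y$. Let $S,T,U$ be the standard basis of $\mathbb R^3$. For $X,Y\in\{S,T,U\}$, an extension has *type $XY$* if its shape is
$$(p,k-2,q)+X+Y .$$

Let $Q(X,Y)$ be the number of extensions of type $XY$. Extend $Q$ bilinearly, and write $Q(v)=Q(v,v)$. Duality exchanges $S$ with $U$ and $p$ with $q$. The last condition in (DD) holds for all six types.

For a $(p+1)$-subset $J\subseteq R^\circ$, let $\ell_J(X)$ count the extensions of type $SX$ whose first $p+1$ letters form the set $J$. Extend $\ell_J$ linearly.

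**Lemma 3.** *The form $Q$ is hyperbolic. If $Q(S)>0$ and $Q(v,S)=0$, then for every family $\mathcal A$ of $(p+1)$-subsets of $R^\circ$,*
$$\Big(\sum_{J\in\mathcal A}\ell_J(v)\Big)^2\le(2p+2)\,\big(-Q(v)\big)\sum_{J\in\mathcal A}\ell_J(S).$$

*Proof.* For $I\subseteq R^\circ$ put
$$\varphi(I)=\frac{\min(|I|,p+1)-\frac12\mathbf 1_{\mathcal A}(I)}{p+1}.$$
This function is increasing, and positive on nonempty sets. It is also submodular. Indeed, in the inequality
$$\varphi(I+z)+\varphi(I+z')\ge\varphi(I)+\varphi(I+z+z'),$$
the term involving $\mathcal A$ lowers the left side only when $|I|=p$. It then does so by at most $1/(p+1)$, which is the available slack.

For $r,s,t,u\ge0$, let $K(r,s,t,u)\subset\mathbb R^{R^\circ}$ be the set of order-preserving maps $f:R\to(-\infty,t+u]$ with
$$f(x)=0,\qquad f(y)=t,\qquad \hat\varphi\big((-s-f)_+\big)\le r .$$
Let $K_O,K_S,K_T,K_U$ be the compact convex sets obtained by setting $r$, $s$, $t$ or $u$, respectively, equal to $1$ and the other parameters equal to $0$. Then
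$$K(r,s,t,u)=rK_O+sK_S+tK_T+uK_U .$$
The inclusion $\supseteq$ holds because the constraints define a convex cone in $(f,r,s,t,u)$. For $\subseteq$, write $f$ as the sum of $\min(f+s,0)$, the truncation of $f$ to $[-s,0]$, the truncation of $f$ to $[0,t]$, and $(f-t)_+$.

Divide $K(r,s,t,u)$ into cells according to the order of the values of $f$ and the number $h$ of values below $-s$. Consider a linear extension of shape $(i,j,l)$, and let $I_a$ be the set of its first $a$ letters. Let $g_1,\dots,g_h$ be the successive spacings between the lowest $h$ values and $-s$. The constraint involving $\hat\varphi$ reads $\sum_a\varphi(I_a)g_a\le r$. So the cell is a product of four simplices, of volume
$$\frac{r^h\,s^{i-h}\,t^j\,u^l}{h!\,(i-h)!\,j!\,l!}\ \prod_{a=1}^h\varphi(I_a)^{-1}.$$
Comparing coefficients, with brackets denoting repetition, we get
$$|R^\circ|!\;V\big(K_O[h],K_S[i-h],K_T[j],K_U[l]\big)=\sum_{\text{shape }(i,j,l)}\ \prod_{a=1}^h\varphi(I_a)^{-1}. \tag{3}$$

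On the space with basis $O,S,T,U$, define the hyperbolic form
$$\tilde Q(X,Y)=\frac{|R^\circ|!\;p!}{(p+1)^p}\,V\big(K_X,K_Y,K_O[p],K_T[k-2],K_U[q]\big).$$
By (3), its restriction to the span of $S,T,U$ is $Q$. So $Q$ is hyperbolic.

Put $\ell=\sum_{J\in\mathcal A}\ell_J$. We have $\varphi(I_{p+1})^{-1}=1+\mathbf 1_{\mathcal A}(I_{p+1})/(2p+1)$ and $\varphi(I_{p+2})=1$. Hence (3) gives, for $X\in\{S,T,U\}$,
$$\tilde Q(O,X)=Q(S,X)+\frac{\ell(X)}{2p+1},\qquad \tilde Q(O)=Q(S)+\frac{\ell(S)}{2p+1}.$$
The vector $g=(2p+1)(O-S)-\dfrac{\ell(S)}{Q(S)}\,S$ therefore satisfies
$$\tilde Q(g,S)=0,\qquad\tilde Q(g,v)=\ell(v),\qquad-\tilde Q(g)=(2p+1)\ell(S)+\frac{\ell(S)^2}{Q(S)}\le(2p+2)\ell(S).$$
The form $-\tilde Q$ is positive semidefinite on the orthogonal complement of $S$, which contains $g$ and $v$. The Cauchy–Schwarz inequality completes the proof. ∎

We will use the following consequence of hyperbolicity:
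$$Q(c)\ge0,\quad c\notin\ker Q,\quad Q(v,c)=0\qquad\Longrightarrow\qquad Q(v)\le0. \tag{4}$$
Indeed, if $Q(v)>0$, then $Q$ is negative semidefinite on $v^\perp$, which contains $c$. Then $Q(c)=0$, and $c$ is orthogonal to both $v^\perp$ and $v$, so $c\in\ker Q$.

**Lemma 4.** *Any two nonzero entries of $Q$ are within a factor $\lesssim1$ of each other.*

*Proof.* First consider nonzero entries of distinct types $XY$ and $XY'$. The positions of $(x,y)$ in the two types differ by $\pm(0,1)$, $\pm(1,1)$ or $\pm(1,0)$. We map extensions of the first type to extensions of the second by at most two moves. By duality, assume that the sign is $+$.

* For $(0,1)$, raise $y$.
* For $(1,1)$, raise $x$. Then raise $y$ if it has not moved.
* For $(1,0)$, raise $x$. If this moves $y$, then all middle letters are $\succ x$. Since the smaller gap is feasible, one of them is not $\prec y$. Lowering $y$ then restores its position without moving $x$.

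The remaining pairs of types are $(XX,YY)$ and $(XX,YY')$, with $X,Y,Y'$ distinct. A hyperbolic form cannot be positive on two orthogonal vectors. So if both entries are nonzero, then $Q(X,Y)>0$ in the first case and $Q(X,Y+Y')>0$ in the second. Two comparisons of the kind above then suffice. ∎

## 4. Almost null vectors survive conditioning

Let $m=Q(S+T+U)$ be the sum of the entries of $Q$. By Lemma 4, every nonzero entry is $\asymp m$. For a vector $c$ with $Q(c)>0$, put
$$E^c(v)=\frac{2Q(v,c)^2}{Q(c)}-Q(v).$$
Let $E=E^{S+T+U}$, with $E=0$ if $Q=0$. This measures how far $v$ is from $\ker Q$. It has three properties.

* **(E1)** $E$ is positive semidefinite, and $Q(v,v')^2\le E(v)E(v')$. In particular $|Q(v)|\le E(v)$ and $E(v+v')\le2E(v)+2E(v')$.
* **(E2)** $E(v)\le3m\|v\|_\infty^2$. Hence $Q(v,X)^2\le3mE(v)$ for $X\in\{S,T,U\}$.
* **(E3)** If $c\in\{0,1\}^3$ and $Q(c)>0$, then $E\asymp E^c$.

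For (E1), write $Q=Q_+-Q_-$, where $Q_+(v)=Q(v,c)^2/Q(c)$. Both $Q_+$ and $Q_-$ are positive semidefinite, and $E^c=Q_++Q_-$. So (E1) holds for every $E^c$.

Property (E2) holds because the entries of $Q$ are nonnegative.

For (E3), let $c,c'\in\{0,1\}^3$ have $Q(c),Q(c')>0$. Then $E^c(c')\le2m^2/Q(c)\lesssim Q(c')$. By (E1) for $E^c$,
$$E^{c'}(v)\le\Big(\frac{2E^c(c')}{Q(c')}+1\Big)E^c(v)\lesssim E^c(v).$$

### Children

A *prefix* $\sigma$ is a word formed by the first $p$ letters of an extension of one of the six types. The corresponding *child* is the configuration $(R\setminus\sigma,0,q)$. We denote its data by $Q_\sigma,m_\sigma,E_\sigma$. Every $Q_\sigma$ is nonzero, and
$$Q=\sum_\sigma Q_\sigma .$$

Let $Z=\{z\in R:z\not\succeq x\}$, so that the last possible position of $x$ is $|Z|+1$. The types $TT$, $TS$ and $SS$ put $y$ in the same position. They put $x$ in positions $p+1$, $p+2$ and $p+3$, respectively.

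Call $Q$ *critical* if $Q(S)=0<Q(T,S)$. By (DD), this forces $|Z|=p+1$. The prefixes are then the linear extensions of the sets $Z-z$, for $z$ maximal in $Z$, and there are $e(Z)$ of them. Every extension of a type $SX$ begins with the set $Z$. Also $e(Z-z)\ge e(Z)/n$. So in the critical case,
$$Q_\sigma(S,\cdot)=\frac{Q(S,\cdot)}{e(Z)},\qquad\text{and each child arises from at least } e(Z)/n \text{ prefixes.} \tag{5}$$

Below, $\sum'$ denotes a sum over the prefixes with $Q_\sigma(T)>0$.

**Lemma 5.** *Let $v\in\mathbb R^3$.*

(a) *If $Q(S)>0$, then $\sum_\sigma E_\sigma(v)\lesssim E(v)$.*

(b) *If $Q(T)>0$, then there are real numbers $c_\sigma$, all zero unless $Q$ is critical, such that $\sum'E_\sigma(v+c_\sigma S)\lesssim E(v)$.*

(c) *If $Q(T)>0$, then $\sum'E_\sigma(v)\lesssim E(v)+\Lambda^2/m$, where $\Lambda=\sum_\sigma|Q_\sigma(v,T)|$.*

*Proof.* **(a)** Every child has $Q_\sigma(S)>0$, by (DD). The upper bounds on the positions of $x,y$ are inherited from $R$. The lower bounds hold for some type, and hence for type $SS$, whose positions are largest.

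Suppose first that $Q(v,S)=0$. Put $\mu_J=\ell_J(S)$. If $\mu_J=0$, then $\ell_J(v)=0$ by Lemma 3. Otherwise put $r_J=\ell_J(v)/\mu_J$.

List the sets with $r_J>0$ so that $r_1\ge r_2\ge\cdots$, and let $M_i=\mu_1+\dots+\mu_i$. Lemma 3, applied to the first $i$ sets, gives
$$r_i^2\le\frac{(2p+2)\,(-Q(v))}{M_i}.$$
The $\mu_i$ are positive integers with sum at most $n!$, so $\sum_i\mu_i/M_i\le1+\log n!$. The sets with $r_J<0$ are treated in the same way. Thus
$$\sum_J\mu_Jr_J^2\lesssim-Q(v).$$

Choose an extension of type $SS$ uniformly, and let $J$ be the set of its first $p+1$ letters. All linear extensions of $J$ contribute equally to $\ell_J$. Hence $Q_\sigma(v,S)/Q_\sigma(S)$ is the conditional expectation of $r_J$ given the prefix $\sigma$. By Jensen's inequality,
$$\sum_\sigma E^S_\sigma(v)\le2\sum_J\mu_Jr_J^2-Q(v)\lesssim-Q(v)=E^S(v).$$

A general vector has the form $v+tS$ with $Q(v,S)=0$. We have $E^S(v+tS)=E^S(v)+t^2Q(S)$ and $\sum_\sigma E_\sigma^S(tS)=t^2Q(S)$. So (a) follows from (E1) and (E3).

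**(b) and (c), when $Q$ is not critical.** If $Q(S)>0$, use (a). If $Q(S)=Q(T,S)=0<Q(T)$, then $|Z|=p$ by (DD). All children are then equal, so $\sum_\sigma E_\sigma=E$.

**(b), when $Q$ is critical.** Write $v=v'+tT$, where $t=Q(v,S)/Q(T,S)$. By (E2), $t^2m\lesssim E(v)$, and so $E(v')\lesssim E(v)$.

By (5), $Q_\sigma(v',S)=Q_\sigma(S)=0$ and $Q_\sigma(S,T)>0$ for every $\sigma$. So (4) gives $Q_\sigma(v')\le0$ for every $\sigma$. Choose $c_\sigma$ such that $Q_\sigma(v'+c_\sigma S,T)=0$. Then $Q_\sigma(v'+c_\sigma S)=Q_\sigma(v')$, and (E3) with $c=T$ gives
$${\sum}'E_\sigma(v'+c_\sigma S)\lesssim-{\sum}'Q_\sigma(v')\le-Q(v')\lesssim E(v).$$
Since $\sum_\sigma E_\sigma(tT)\le3t^2m\lesssim E(v)$, this proves (b).

**(c), when $Q$ is critical.** Let $\lambda=Q(S,T)/e(Z)=Q_\sigma(S,T)\asymp m_\sigma$. We have
$$c_\sigma\lambda=Q_\sigma(v+c_\sigma S,T)-Q_\sigma(v,T).$$
By (E2), it follows that
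$$E_\sigma(c_\sigma S)\lesssim E_\sigma(v+c_\sigma S)+Q_\sigma(v,T)^2/\lambda .$$
The second part of (5) gives $|Q_\sigma(v,T)|\le n\Lambda/e(Z)$. Therefore
$$\sum_\sigma \frac{Q_\sigma(v,T)^2}{\lambda}\le \frac{n\Lambda^2}{Q(S,T)}\lesssim\frac{\Lambda^2}{m} .$$
Combining these estimates with (b) proves (c). ∎

By duality, Lemma 5 also holds for the removal of suffixes of length $q$, with $U$ in place of $S$.

## 5. A Poincaré inequality along the greedy chain

Let $H$ be a poset with $r\ge2$ elements, and let $L=z_1\cdots z_r$ be a uniformly random linear extension. Define
$$z^-=\begin{cases}z_1&\text{if }z_1\prec z_2,\\ z_2&\text{otherwise,}\end{cases}\qquad\qquad z^+=\begin{cases}z_r&\text{if }z_{r-1}\prec z_r,\\ z_{r-1}&\text{otherwise.}\end{cases}$$
Then $z^-$ is minimal, while $z^+$ and $\operatorname{top}(L)$ are maximal.

Let $\iota$ be the involution that swaps $z_1$ and $z_2$ when they are incomparable. It shows that the pair $(z_1,z^-)$ is exchangeable. Likewise $(z_r,z^+)$ is exchangeable.

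For real functions $a$ on the minimal elements and $b$ on the maximal elements, put
$$G_H(a,b)=\mathbb E\big[a(z_1)a(z^-)-2a(z_1)b(z_r)+b(z_r)b(z^+)\big].$$
The induction below is in the spirit of the Bochner method [SvH1] and the combinatorial atlas [CP1], with a remainder term retained.

**Lemma 6.** *If $\mathbb E\,a(z_1)=\mathbb E\,b(z_r)$, then*
$$\mathbb E\big(a(z_1)-b(\operatorname{top}L)\big)^2\le-\binom r2G_H(a,b).$$

*Proof.* Let $r=2$. For a chain, both sides vanish. For an antichain $\{z,z'\}$, both sides equal $(a(z)-b(z))^2$.

Let $r\ge3$, and work in $L^2(\pi)$, where $\pi$ is the law of $z_1$. The operator $(Mg)(z)=\mathbb E[g(z^-)\mid z_1=z]$ is self-adjoint and fixes constants. Fishburn's inequality says that
$$\Pr[z_1=z,\ z^-=z']\ge\tfrac r{r-1}\,\pi(z)\pi(z')\qquad(z\ne z').$$
So for $g$ of mean zero,
$$\langle g,Mg\rangle=\|g\|^2-\tfrac12\mathbb E\big(g(z_1)-g(z^-)\big)^2\le-\frac{\|g\|^2}{r-1}.$$
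In particular, $M$ is invertible. Let $\tilde a$ solve $(M\tilde a)(z)=\mathbb E[b(z_r)\mid z_1=z]$. Then $g=a-\tilde a$ has mean zero, and completing the square gives
$$-G_H(a,b)=-G_H(\tilde a,b)-\langle g,Mg\rangle\ge-G_H(\tilde a,b)+\frac{\|g\|^2}{r-1}. \tag{6}$$

For a minimal element $z$, define $a_z$ on the minimal elements of $H-z$ by
$$a_z(z')=\begin{cases}\tilde a(z)&\text{if } z\prec z',\\ \tilde a(z')&\text{otherwise.}\end{cases}$$
Then $a_{z_1}(z_2)=\tilde a(z^-)$. By the choice of $\tilde a$, the pair $(a_z,b)$ satisfies the hypothesis of the lemma on $H-z$.

The word $\iota L$ starts with $z^-$, and $\operatorname{top}(\iota L)=\operatorname{top}(z_2\cdots z_r)$. Averaging the inductive inequality over $z=z_1$ therefore gives
$$\mathbb E\big(\tilde a(z_1)-b(\operatorname{top}L)\big)^2\le-\binom{r-1}2\,\mathbb E\,G_{H-z_1}(a_{z_1},b). \tag{7}$$

We claim that $\mathbb E\,G_{H-z_1}(a_{z_1},b)\ge G_H(\tilde a,b)$. The terms quadratic in $b$ agree. The mixed terms agree because $\iota$ does not move $z_r$. For the terms quadratic in $\tilde a$, condition on the set $\{z_1,z_2,z_3\}$ and sum over its linear extensions.

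* If this set has one or three minimal elements, the two sums agree.
* If it has two minimal elements, with $\tilde a$-values $s$ and $t$, and the third element lies above only the first, both sums are $s^2+2st$.
* If the third element lies above both, the left sum is $s^2+t^2$ and the right sum is $2st$.

This proves the claim. Together with (6) and (7), it gives
$$-G_H(a,b)\ \ge\ \frac{\mathbb E\big(\tilde a(z_1)-b(\operatorname{top}L)\big)^2}{\binom{r-1}2}+\frac{\mathbb E\,g(z_1)^2}{r-1}\ \ge\ \frac{\mathbb E\big(a(z_1)-b(\operatorname{top}L)\big)^2}{\binom r2}.$$
The last step is the Cauchy–Schwarz inequality. ∎

For a configuration, let $W_{xy},W_{x1},W_{0y},W_{01}$ count the extensions of type $TT$ by the kind of their middle word. These counts add over children, for the removal of either prefixes or suffixes.

**Corollary 7.** *If $p=q=0$, $Q(T)>0$ and $v=T-\alpha S-\beta U$, then*
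$$W_{xy}+(1-\alpha)^2W_{0y}+(1-\beta)^2W_{x1}+(1-\alpha-\beta)^2W_{01}\lesssim E(v).$$

*Proof.* The poset $H=R^\circ$ has $k$ elements, none below $x$ or above $y$. Put $e=e(H)=Q(T)$. Let $\chi$ and $\psi$ be the indicators of $\{z\not\succ x\}$ and $\{z\not\prec y\}$. Inserting $x$ and $y$ into linear extensions of $H$ gives
$$\frac{Q(v)}e=\mathbb E\Big[1-2\alpha\chi(z_1)-2\beta\psi(z_k)+2\alpha\beta\chi(z_1)\psi(z_k)+\alpha^2\chi(z_1)\chi(z_2)+\beta^2\psi(z_k)\psi(z_{k-1})\Big].$$

Take $a=\alpha\chi$ and $b=1-\beta\psi$. Replacing $z_2$ by $z^-$ and $z_{k-1}$ by $z^+$ in the last two terms cannot decrease them, and it turns the right side into $G_H(a,b)$. So $Q(v)/e\le G_H(a,b)$.

Put $\theta=\mathbb E\,b(z_k)-\mathbb E\,a(z_1)=Q(v,T)/e$. Then $G_H(a+\theta,b)=G_H(a,b)-\theta^2$. Lemma 6, applied to $(a+\theta,b)$, yields
$$\mathbb E\big(a(z_1)-b(\operatorname{top}L)\big)^2\le2\theta^2+k^2\big(\theta^2-Q(v)/e\big)\le k^2E^T(v)/e .$$
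The left side, multiplied by $e$, is the sum in the statement. Apply (E3). ∎

## 6. Local estimates

For a configuration, let $D$ count the extensions of type $TS$ in which the left neighbour of $x$ is $\prec x$. Let $D^*$ be the dual count for type $TU$. The proof of (1) also gives
$$Q(T-S-U,\,T)=W_{xy}-W_{01}-D-D^*. \tag{8}$$

Call a child *blocked* if $R\setminus\sigma$ contains an element $\prec x$. Let $m^{\rm bl}$ be the sum of $m_\sigma$ over the blocked children.

**Proposition 8.** *For every configuration and every $v=T-\alpha S-\beta U$:*

1. $W_{xy}\lesssim E(v)$.
2. *If $Q(S)>0$, then* $\alpha^2m^{\rm bl}+(1-\alpha)^2W_{0y}\lesssim E(v)$.
3. $\big(Q(S,S)-Q(S,U)\big)\min\{1,\alpha^2,(1-\alpha)^2\}\lesssim E(v)$.
4. *The number of extensions of type $TS$ in which $x$ is not free is* $\lesssim E(T-S)$.
5. $W_{01}+D\lesssim E(T-S-U)$.

*Proof.* **Parts 1 and 2.** For the bounds on $W_{xy}$ and $W_{0y}$ we may assume $Q(T)>0$. Apply Lemma 5(b), and then apply its dual to each child with $Q_\sigma(T)>0$. This produces configurations with $p=q=0$, each with a vector $T-\alpha'S-\beta'U$. The values of $E$ on these vectors sum to $\lesssim E(v)$. Moreover $\alpha'=\alpha$ if $Q(S)>0$. Summing Corollary 7 gives both bounds.

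For a blocked child, $Q_\sigma$ vanishes on the span of $T$ and $U$. If $Q_\sigma(S,X)>0$ for some $X\in\{T,U\}$, then $Q_\sigma(v,X)=-\alpha Q_\sigma(S,X)$. Otherwise $Q_\sigma(v,S)=-\alpha m_\sigma$. In either case, (E2) and Lemma 4 give $\alpha^2m_\sigma\lesssim E_\sigma(v)$. Lemma 5(a) completes part 2.

**Part 3.** We may assume $Q(S)>0$. By parts 1 and 2, it suffices to prove
$$Q(S,S)-Q(S,U)\le m^{\rm bl}+W_{xy}+W_{0y}.$$
We check this child by child. A blocked child contributes at most $m_\sigma$ to the left side.

In an unblocked child, $x$ can always be swapped with its left neighbour, so $Q_\sigma(S,S)\le Q_\sigma(T,S)$. Consider an extension of type $TS$. If the left neighbour of $y$ is incomparable with $y$, swap them to obtain type $SU$. Otherwise swap $x$ with its left neighbour. This gives an extension of type $TT$ in which the left neighbour of $y$ is $\prec y$. By promotion, the number of these is the child's $W_{xy}+W_{0y}$. Both swaps are injective, so the inequality follows.

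**Part 4.** Let $v=T-S$. We may assume $Q(T,S)>0$. If $Q$ is critical, then $Q(v,S)=Q(T,S)\asymp m$. So $m\lesssim E(v)$ by (E2), which suffices.

Suppose $Q(S)>0$. Part 2 handles the blocked children. For an unblocked child, let $N_\sigma$ count the extensions of type $TS$ in which $x$ is not free. These are the ones in which the right neighbour of $x$ is $\succ x$. The others correspond bijectively to extensions of type $SS$, so $N_\sigma=Q_\sigma(v,S)$.

We claim that $N_\sigma=0$ or $N_\sigma\gtrsim m_\sigma$. Suppose some extension of the child of type $TS$ begins with $u\,x\,z$, where $z\succ x$. Then position $k-1$ is feasible for $y$ in $R\setminus(\sigma\cup\{u,x,z\})$. Take any extension of the child of type $TS$, and delete $u,x,z$. This leaves $y$ in position $k-1$, $k$ or $k+1$. Lower $y$ to position $k-1$, and put $u\,x\,z$ in front. The result is counted by $N_\sigma$, and the map has fibres of size $\lesssim1$. So $N_\sigma\gtrsim Q_\sigma(T,S)\asymp m_\sigma$.

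Thus $N_\sigma\lesssim N_\sigma^2/m_\sigma\le3E_\sigma(v)$. Now sum over $\sigma$ using Lemma 5(a).

**Part 5.** Let $v=T-S-U$. By (8), every configuration satisfies $Q(v,T)\le W_{xy}$. Apply this to the children. The quantity $\Lambda$ of Lemma 5(c) then satisfies
$$\Lambda\le|Q(v,T)|+2W_{xy}.$$
By (E2), part 1 and $W_{xy}\le m$, we get $\Lambda^2/m\lesssim E(v)$. Hence $\sum'E_\sigma(v)\lesssim E(v)$ whenever $Q(T)>0$. The same argument applies to the removal of suffixes. Removing prefixes and then suffixes, and summing Corollary 7, gives $W_{01}\lesssim E(v)$.

It remains to bound $D$. If $Q(T,S)=0$, then $D=0$. If $Q(S)>0$, then $D\le m^{\rm bl}\lesssim E(v)$ by part 2.

If $Q$ is critical, then $D$ is the sum of $Q_\sigma(T,S)$ over the blocked children. By (5), either $D=0$ or $D\ge Q(T,S)/n\gtrsim m$. Also $D\le|Q(v,T)|+W_{xy}$ by (8). Therefore $D\lesssim D^2/m\lesssim E(v)$. ∎

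## 7. Proof of the lower bound

Let $A_i$, $B_i$ and $C_i$ count the linear extensions of $P$ with $i$ letters before $x$ and with gap $k+1$, $k$ and $k-1$, respectively. In the basis $S,T,U$, the form of the configuration $(P,\,p,\,n-k-2-p)$ is
$$Q_p=\begin{pmatrix}C_{p+2}&B_{p+1}&C_{p+1}\\ B_{p+1}&A_p&B_p\\ C_{p+1}&B_p&C_p\end{pmatrix}.$$
Write $m_p$ and $E_p$ for its data. Because of the added two-element chains, this matrix vanishes unless $0\le p\le n-k-2$. So we may sum over all $p\in\mathbb Z$.

An extension of gap at least $k$ has a middle letter that is not $\succ x$ or not $\prec y$. Raising $x$ or lowering $y$ therefore shortens the gap by one while fixing the other element. It follows that $F(k+1)\lesssim F(k)\lesssim F(k-1)$, and that
$$A_i>0\ \Rightarrow\ B_i+B_{i+1}>0,\qquad\qquad B_i>0\ \Rightarrow\ C_i+C_{i+1}>0. \tag{9}$$
By (DD), the support of $(C_i)$ is an interval $[i_0,i_1]$. The sequence is log-concave by Lemma 3, so it is unimodal.

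Put
$$\rho=\frac{F(k)}{F(k-1)},\qquad\Delta=\rho F(k)-F(k+1)=\rho\,\delta\,F(k).$$
Since $\rho\lesssim1$, it suffices to prove
$$\varepsilon F(k)\lesssim\Delta. \tag{10}$$

### Step 1: one vector is almost null for all the $Q_p$

For $p+2\in[i_0,i_1]$, define $\alpha_p$ by
$$\alpha_pC_{p+2}=\sum_{i\le p+1}(B_i-\rho C_i). \tag{11}$$
Extend the sequence $(\alpha_p)$ constantly in both directions. By (9) and the choice of $\rho$, identity (11) then holds for all $p$. Put
$$d_p=\alpha_p-\alpha_{p-1},\qquad v_p=T-\alpha_pS-(\rho-\alpha_{p-1})U .$$
Taking differences in (11) gives
$$Q_p(v_p,S)=0,\qquad Q_p(v_p,U)=d_{p-1}C_p-d_pC_{p+1}. \tag{12}$$

In $\sum_pQ_p(v_p)$, each $A_p$ has coefficient $1$ and each $B_p$ has coefficient $-2\rho$. The coefficient of $C_{p+1}$ is
$$\alpha_{p-1}^2+2\alpha_p(\rho-\alpha_{p-1})+(\rho-\alpha_p)^2=\rho^2+d_p^2 .$$
Hence
$$\Delta=\sum_p\big(-Q_p(v_p)\big)+\sum_pC_{p+1}d_p^2. \tag{13}$$

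Every term in (13) is nonnegative. To see this, let $Q_p\neq0$, so that $C_p+C_{p+1}+C_{p+2}>0$ by (9). If $C_{p+1}+C_{p+2}>0$, apply (4) with $c=S$. Otherwise $p=i_1$ and $d_{p-1}=0$, so (4) applies with $c=U$.

By (E3) with $c=S+U$, together with (12),
$$E_p(v_p)\lesssim-Q_p(v_p)+C_pd_{p-1}^2+C_{p+1}d_p^2 .$$
So $\sum_pE_p(v_p)\lesssim\Delta$.

Choose $i_*$ maximizing $C_i$, and put
$$\alpha=\alpha_{i_*-1},\qquad\beta=\rho-\alpha,\qquad v=T-\alpha S-\beta U .$$
For $i\in[i_0,i_1]$, each of $\alpha_{i-1}-\alpha$ and $\alpha_{i-2}-\alpha$ is a signed sum of terms $d_{j-1}$, with $j$ between $i$ and $i_*$ inclusive. Unimodality gives $C_j\ge C_i$ for these $j$. By Cauchy–Schwarz and (13),
$$\sum_p(C_{p+1}+C_{p+2})(\alpha_p-\alpha)^2\lesssim\Delta .$$

If $C_{p+1}+C_{p+2}=0$, then $S\in\ker Q_p$ by (9). Otherwise $C_{p+1}+C_{p+2}\asymp m_p$. In both cases $E_p(S)\lesssim C_{p+1}+C_{p+2}$. Similarly $E_p(U)\lesssim C_p+C_{p+1}$. Since
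$$v-v_p=(\alpha_p-\alpha)S-(\alpha_{p-1}-\alpha)U,$$
we conclude that
$$\sum_pE_p(v)\lesssim\Delta. \tag{14}$$

### Step 2: rounding the vector

The sequence $(C_i)$ rises from $0$ to at least $F(k-1)/n$ in at most $n$ steps. So some $p$ satisfies
$$Q_p(S,S)-Q_p(S,U)=C_{p+2}-C_{p+1}\ge F(k-1)/n^2 .$$
Proposition 8(3) and (14) give
$$F(k-1)\min\{1,\alpha^2,(1-\alpha)^2\}\lesssim\Delta .$$
By duality, the same holds with $\beta$ in place of $\alpha$.

If either minimum equals $1$, then $F(k)\lesssim F(k-1)\lesssim\Delta$, and (10) follows. Otherwise, let $\alpha^\circ$ and $\beta^\circ$ be points of $\{0,1\}$ nearest to $\alpha$ and $\beta$, and put $v^\circ=T-\alpha^\circ S-\beta^\circ U$. Since $\sum_pm_p\lesssim F(k-1)$, property (E2) gives $\sum_pE_p(v-v^\circ)\lesssim\Delta$. Therefore
$$\sum_pE_p(v^\circ)\lesssim\Delta. \tag{15}$$

### Step 3: the four possible vectors

Every extension of gap $k+1$, $k$ or $k-1$ has type $TT$, $TS$ or $SS$, respectively, for exactly one $p$.

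**If $v^\circ=T$,** then (E2) and Lemma 4 give $Q_p(T,S)\lesssim E_p(T)$. So $F(k)\lesssim\Delta$.

**If $v^\circ=T-S$,** then Proposition 8(4) gives $\varepsilon_xF(k)\lesssim\Delta$.

**If $v^\circ=T-U$,** then duality gives $\varepsilon_yF(k)\lesssim\Delta$.

**If $v^\circ=T-S-U$,** then parts 1 and 5 of Proposition 8, with duality for $D^*$, give
$$W_{xy}(k+1)+W_{01}(k+1)+D(k)+D^*(k)\lesssim\Delta .$$
An extension counted by $D(k-1)$, regarded as having type $SS$, belongs to a blocked child. So Proposition 8(2) and its dual give
$$D(k-1)+D^*(k-1)\lesssim\Delta .$$
Swapping $y$ with an incomparable right neighbour preserves the kind $01$. Hence
$$W_{01}(k)\le W_{01}(k+1)+D^*(k)\lesssim\Delta .$$

By (E1) and (15),
$$\big|F(k+1)-4F(k)+4F(k-1)\big|=\Big|\sum_pQ_p(v^\circ)\Big|\lesssim\Delta .$$
Now take identity (1) at $t=k$ and subtract twice the identity at $t=k-1$. The left side is $F(k+1)-4F(k)+4F(k-1)$. Every term on the right side except $W_{xy}(k)$ has been bounded, so $W_{xy}(k)\lesssim\Delta$ as well.

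Finally, consider an extension of gap $k$ that is not crossed. Either it is counted by one of $D(k)$, $D^*(k)$, $W_{xy}(k)$, $W_{01}(k)$, or it has $u\parallel x$ and $uw$ has kind $01$. In the last case, swapping $u$ and $x$ gives an extension counted by $W_{01}(k+1)$. Therefore
$$\varepsilon_\times F(k)\le D(k)+D^*(k)+W_{xy}(k)+W_{01}(k)+W_{01}(k+1)\lesssim\Delta .$$

This proves (10) in every case, and completes the proof of Theorem 1. ∎
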